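# The exact threshold for finite-amplitude patterns in the Schnakenberg model with linear cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all parameter values for which the Schnakenberg system with linear cross-diffusion and Neumann conditions has a nonconstant positive steady state on some bounded domain. Neither the amplitude of the solution nor the signs of the cross-diffusion coefficients are restricted. The criterion is explicit: it arises from the Turing condition when an arithmetic mean is replaced by a geometric mean.

Necessity follows from an integral identity, which shows that a pattern of any amplitude requires a Neumann eigenvalue in an explicit band. Sufficiency is proved by constructing planar domains with two chambers. We obtain a closed formula for the diffusion ratio $d_*$ down to which patterns persist below the Turing value $d_c$. Under a simple condition on the diffusion matrix, for every $d\in(d_*,d_c)$ a stable pattern coexists with the stable uniform state on a suitable domain. We also give the Landau coefficients of rolls, squares and rhombi in closed form.

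## 1 Introduction

Turing's linear theory predicts when a uniform state is destabilized by diffusion. It does not say when patterns exist, because a subcritical branch can extend far into the region of linear stability. We settle the existence question for the system

$$
\begin{aligned}
u_t&=\nabla^2u+d_v\nabla^2v+\gamma(a-u+u^2v),\\
v_t&=d_u\nabla^2u+d\,\nabla^2v+\gamma(b-u^2v),
\end{aligned}\tag{1.1}
$$

with homogeneous Neumann conditions. Here $a,b,\gamma>0$, and $d_u,d_v$ are real. We always assume that $d$ is *admissible*, meaning $d>0$ and $d>d_ud_v$. A *domain* is a bounded connected open set with Lipschitz boundary, in any dimension. A *steady state* is a stationary weak solution in $H^1\cap L^\infty$. A *pattern* is a nonconstant steady state with $\inf u>0$ and $\inf v>0$.

Madzvamuse, Ndakwo and Barreira [1] derived the instability conditions for (1.1). Gambino, Lupo and Sammartino [2] used a weakly nonlinear expansion to divide the Turing region into supercritical and subcritical parts, by numerical evaluation of the Landau coefficient. They described hysteresis with a quintic amplitude equation and observed it in simulations. Regimes far from onset were explored numerically in [3].

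More recently, Villar-Sepúlveda and Champneys located changes of criticality for a class of models containing the Schnakenberg kinetics [4]. They also gave general fifth-order formulas and applied them to a cross-diffusion Schnakenberg system [5]. Spikes and localized patterns at large diffusion ratio were studied asymptotically in [6]. These methods follow particular families of solutions, and so cannot exclude other patterns.

Rigorous nonexistence results are available, without cross-diffusion, for the Brusselator [7, 8] and for Schnakenberg-type kinetics [9, 10]. They use a priori bounds and energy estimates, and give sufficient conditions such as large diffusion. We know of no necessary and sufficient condition for (1.1), even when $d_u=d_v=0$.

In this paper we obtain such a condition. Put

$$
s=a+b,\qquad \delta=\sqrt{d-d_ud_v},
$$
$$
S=b(d+d_v),\qquad m=s^3(1+d_u),\qquad n=ad-bd_v,\qquad w=s^2\delta. \tag{1.2}
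$$

The Turing condition is $S>2w+m+n$. We prove that, for $m,n\ge0$, a pattern exists on some domain if and only if

$$
S>2w+2\sqrt{mn}.
$$

If $m$ or $n$ is negative, a pattern always exists on some domain. This gives the exact extent, over all geometries, of the subcritical regime that [2] describes near onset.

Two ingredients are borrowed. The sum of the stationary equations is linear, a fact commonly used in work such as [7, 8]. Also, chambers joined by thin necks behave like diffusively coupled well-stirred reactors. This idea is due to Matano [11] and Hale and Vegas [12], and was developed for systems by Morita and Jimbo [13]. We prove a version with uniform estimates that allows a nondiagonal diffusion matrix.

Section 2 states the criterion and describes the effect of $d_u$ and $d_v$. Section 3 treats two-dimensional domains, first those with two chambers and then rectangles. The proofs are in Appendices A–D.

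## 2 Cross-diffusion and patterns of finite amplitude

Rescaling space and time, we set $\gamma=1$. In the original variables, the quantity $\kappa$ below is $k^2/\gamma$, where $k$ is the wavenumber. Write (1.1) as $\mathbf u_t=D\nabla^2\mathbf u+F(\mathbf u)$. The only uniform state is $P_0=(s,b/s^2)$, and

$$
D=\begin{pmatrix}1&d_v\\ d_u&d\end{pmatrix},\qquad
J=F'(P_0)=\begin{pmatrix}(b-a)/s&s^2\\-2b/s&-s^2\end{pmatrix}.
$$

Since $\det J=s^2$, the state $P_0$ is linearly stable for the kinetics exactly when $b-a<s^3$. For $\kappa>0$ define

$$
M(\kappa)=m+\frac{s^3}{\kappa},\qquad N(\kappa)=n+s\delta^2\kappa. \tag{2.1}
$$

Expanding the determinant gives

$$
\det(J-\kappa D)=\frac{\kappa}{s}\,\bigl(M(\kappa)+N(\kappa)-S\bigr). \tag{2.2}
$$

The Turing band is therefore $\{M+N<S\}$. It is nonempty exactly when

$$
S>2w+m+n. \tag{2.3}
$$

If the reverse strict inequality holds and $b-a<s^3$, then $P_0$ is linearly stable on every domain.

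Whenever we refer to the Turing value $d_c$, we assume

$$
b>a,\qquad d_u>-1,\qquad 0\le d_v<\frac{s^3}{b-a}. \tag{2.4}
$$

With $\rho=\sqrt{(2b+(b-a)d_u)(s^3-(b-a)d_v)}$ we have

$$
(b-a)(S-2w-m-n)=\bigl((b-a)\delta-s^2\bigr)^2-\rho^2, \tag{2.5}
$$

so the critical value of [2] can be written as

$$
d_c=d_ud_v+\left(\frac{s^2+\rho}{b-a}\right)^2 .
$$

### 2.1 The finite-amplitude band

Given a steady state, set

$$
U=\frac us,\qquad \phi=U-1,\qquad Z=(d+d_v)(s^2v-b).
$$

First add the two stationary equations. Then take $d$ times the first minus $d_v$ times the second. Using $sd=n+S$ and $(d+d_v)u^2v=U^2(Z+S)$, we obtain

$$
\nabla^2(Z+m\phi)=s^3\phi, \tag{2.6}
$$
$$
-s\delta^2\nabla^2\phi+n\phi=U^2Z+SU\phi. \tag{2.7}
$$

For $S\ne0$ this system is equivalent to the stationary problem.

Let $0=\kappa_0<\kappa_1\le\kappa_2\le\cdots$ be the Neumann eigenvalues of $-\nabla^2$ on a domain $\Omega$. Let $\phi_j$ be the coefficients of $\phi$ in an orthonormal basis of eigenfunctions.

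**Theorem 1.** *Every steady state satisfies*

$$
\int_\Omega\Bigl(UZ+\frac S2\phi\Bigr)^2=\sum_{j\ge1}\Bigl(\frac{S^2}{4}-M(\kappa_j)N(\kappa_j)\Bigr)\phi_j^2. \tag{2.8}
$$

*If no eigenvalue $\kappa_j$ belongs to*

$$
\mathcal B=\{\kappa>0:\ 4M(\kappa)N(\kappa)<S^2\},
$$

*then $P_0$ is the only steady state, whether positive or not.*

Where $M,N,S$ are positive, the Turing band compares $S/2$ with the arithmetic mean of $M$ and $N$. The band $\mathcal B$ compares it with their geometric mean. The endpoints of $\mathcal B$ solve a quadratic equation, so the test is explicit on any interval or rectangle.

### 2.2 The exact threshold

Our main result is the following.

**Theorem 2.** *A pattern exists on some domain if and only if*

$$
\min(m,n)<0,\qquad\text{or}\qquad m,n\ge0\ \text{ and }\ S>2w+2\sqrt{mn}. \tag{2.9}
$$

*When (2.9) holds, the domain can be chosen planar and simply connected, with analytic boundary.*

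Condition (2.9) can also be written as $S>2w+\inf_{U>0}(mU+n/U)$. Taking $U=1$ in place of the infimum gives (2.3). The criterion can be solved for $d$.

**Corollary 3.** *For $d_u>-1$ and $0\le d_v\le4as^3/b^2$, define*

$$
R=\sqrt{(1+d_u)(4as^3-b^2d_v)},\qquad
d_*=d_ud_v+\left(\frac{2s^2+R}{b}\right)^2. \tag{2.10}
$$

1. *For every $d>d_*$, some planar domain carries a pattern.*
2. *No domain carries a pattern when $|b\delta-2s^2|\le R$. This is an interval of values of $d$ with right endpoint $d_*$. If $d_v=0$, there is no pattern for any $d\le d_*$.*
3. *If (2.4) also holds, then $d_*\le d_c$, with equality exactly when $m=n$ at $d_c$. For $d_*<d<d_c$ one has $S<2w+m+n$.*

*If instead $d_u<-1$ or $d_v>4as^3/b^2$, then for every admissible $d$ some planar domain carries a pattern.*

Thus no branch of patterns, on any domain, can cross $d=d_*$. The two cross-diffusion coefficients act in opposite directions.

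- **$d_u=d_v=0$.** Patterns exist on some domain exactly when
$$
d>\frac{4(a+b)^3}{(\sqrt{a+b}-\sqrt a)^2}.
$$
This threshold is finite even for $a\ge b$, where there is no Turing instability.
- **$d_v=0$.** The threshold increases strictly with $d_u>-1$. Cross-diffusion in the equation for $v$ obstructs patterns of every amplitude.
- **$d_u=0$.** The threshold decreases strictly with $d_v$, and reaches $4s^4/b^2$ at $d_v=4as^3/b^2$. Beyond this value there is no threshold.

For $d_v>0$, Theorem 2 also gives patterns at small diffusion ratios, for instance at every admissible $d<bd_v/a$.

The same bound excludes localized patterns and stationary fronts on unbounded space.

**Proposition 4.** *If $m,n>0$ and $0<S<2w+2\sqrt{mn}$, then $P_0$ is the only bounded stationary solution on the whole Euclidean space, in any dimension.*

## 3 Patterns in two-dimensional domains

### 3.1 Domains with two chambers

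The next theorem is a converse to Theorem 1.

**Theorem 5.** *Let $S>0$, and let $\kappa\in\mathcal B$ satisfy $M(\kappa),N(\kappa)>0$. For all large $\ell$ there is a simply connected planar domain $\Omega_\ell$ with analytic boundary that carries a pattern, and*

$$
\kappa_1(\Omega_\ell)\to\kappa,\qquad \kappa_2(\Omega_\ell)\to\infty\qquad(\ell\to\infty).
$$

If $m>0$ and $n\ge0$, then $M$ and $N$ are positive and $\mathcal B$ is bounded. In that case, for $S>0$, Theorem 1 becomes false if any open interval is removed from $\mathcal B$.

The patterns can also be chosen stable.

**Theorem 6.** *Assume (2.9) and*

$$
b-a<s^3,\qquad d_u,d_v\ge0,\qquad d+d_v\ge1+d_u. \tag{3.1}
$$

*Then some simply connected planar domain with analytic boundary carries a pattern that is exponentially asymptotically stable in $H^1$.*

*In particular, in the setting of Corollary 3(3), for every $d\in(d_*,d_c)$ satisfying (3.1) there is a domain on which a pattern and $P_0$ are both stable.*

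When $d_u=d_v$, as in the simulations of [2], the last condition in (3.1) is simply $d\ge1$. The one-dimensional subcritical example of [2] has $a=0.23$, $b=0.31$ and $d_u=d_v=1$. For these values the formulas give $d_c\approx43.98$ and $d_*\approx9.34$. Bistability occurs at every diffusion ratio strictly between the two thresholds, on a domain that depends on $d$. At $d_*$ no domain has a pattern.

### 3.2 Rectangular domains

The same quantities determine the direction of the Turing bifurcation. Assume (2.4) and evaluate (1.2) at $d=d_c$. Put

$$
\kappa_c=k_c^2=\frac s\delta,\qquad \nu=\frac\rho\delta>0,
$$
$$
Q(\xi)=m+2n+3w-4(n-m)\xi-\frac{8(n-m)^2}{w}\,\xi^2.
$$

General formulas for cubic coefficients are known [2, 5, 14]. For (1.1) they reduce to values of this one parabola.

**Proposition 7.** *Suppose that $\kappa_c$ is a simple Neumann eigenvalue of an interval or rectangle, with eigenfunction $e$. Then a branch of patterns with $\phi=Ae+O(A^2)$ bifurcates at $d_c$.*

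1. ***Rolls.*** *If $e=\cos k_cx$, then*
$$
\nu(d-d_c)=\tfrac14Q(-\tfrac13)A^2+O(A^3).
$$
2. ***Rhombi and squares.*** *If $e=\cos\alpha x\cos\beta y$ with $\alpha\beta\ne0$, then*
$$
\nu(d-d_c)=\tfrac1{16}\bigl[Q(-\tfrac13)+2Q(\xi)\bigr]A^2+O(A^3),\qquad
\xi=\frac{k_c^4}{(3\alpha^2-\beta^2)(3\beta^2-\alpha^2)}.
$$

*On the resonant rectangle $(0,2\pi/k_c)\times(0,2\pi/(\sqrt3k_c))$ there is a branch of hexagons, with $e=\cos k_cx+2\cos\frac{k_cx}2\cos\frac{\sqrt3k_cy}2$ and*

$$
\nu(d-d_c)=(m-n)A+O(A^2).
$$

The subcritical regions computed numerically in [2] thus have explicit descriptions:

$$
\begin{aligned}
\text{rolls:}&\qquad 8(n-m)^2>3w(10n-m+9w),\\
\text{squares:}&\qquad 152(n-m)^2>3w(29m-2n+27w).
\end{aligned}
$$

The reverse strict inequalities give supercritical branches.

If $m\ne n$ at $d_c$, the hexagons give patterns slightly below $d_c$ on a rectangle, by the classical transcritical mechanism. If $m=n$, Theorem 2 and Corollary 3 give $d_*=d_c$. Hence *the vanishing of the quadratic hexagon coefficient, a local condition, makes the Turing value the exact threshold for all amplitudes and all domains*. Without cross-diffusion this happens for $b=8a$, where $d_*=d_c=9(a+b)^2$.

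## Appendix A. Nonexistence

**Proof of Theorem 1.** Testing (2.6) with the eigenfunctions gives $\phi_0=0$ and $Z_j=-M(\kappa_j)\phi_j$ for $j\ge1$. Testing (2.7) with $Z$ then gives

$$
\int_\Omega(U^2Z^2+SU\phi Z)=\int_\Omega(s\delta^2\nabla\phi\cdot\nabla Z+n\phi Z)
=-\sum_{j\ge1}M(\kappa_j)N(\kappa_j)\phi_j^2. \tag{A.1}
$$

The mean of $Z$ does not contribute, because $\phi_0=0$. Adding $\frac{S^2}4\int_\Omega\phi^2$ proves (2.8).

If no $\kappa_j$ lies in $\mathcal B$, the right side of (2.8) is nonpositive. Hence $UZ=-S\phi/2$, and (2.7) becomes

$$
-s\delta^2\nabla^2\phi+n\phi=\frac S2(\phi+\phi^2).
$$

If $S\neq0$, integration over $\Omega$ gives $\int_\Omega\phi^2=0$. If $S=0$, then $n=sd>0$, and testing with $\phi$ gives the same conclusion. So $u\equiv s$. The second stationary equation now reads $d\nabla^2v=s^2v-b$, and therefore $v\equiv b/s^2$. ∎

**Lemma A.** *If $S\le0$, then $m,n>0$ and no domain carries a pattern.*

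*Proof.* We have $n=sd-S>0$. Also $d_v\le-d<0$ and $d_ud_v<d\le-d_v$, so $1+d_u>0$. Thus $m>0$, and $M,N>0$.

For a positive steady state, test (2.7) with $Y=Z+S\phi/U$. The right side of (2.7) equals $U^2Y$, and $\nabla(\phi/U)=\nabla\phi/U^2$. By (A.1),

$$
\int_\Omega U^2Y^2+\sum_{j\ge1}M(\kappa_j)N(\kappa_j)\phi_j^2
=S\int_\Omega\left(s\delta^2\frac{|\nabla\phi|^2}{U^2}+n\frac{\phi^2}{U}\right)\le0.
$$

Hence $\phi\equiv0$, and we conclude as above. ∎

**Proof of Proposition 4.** By interior elliptic estimates, a bounded solution is smooth and has bounded derivatives. Choose $c$ with

$$
\max\bigl(S/2,\ |w-\sqrt{mn}|\bigr)<c<w+\sqrt{mn},
$$

and put $E=UZ+S\phi/2$. Equations (2.6) and (2.7) give

$$
s^3\bigl[E^2+(c^2-S^2/4)\phi^2\bigr]=-w^2Z\nabla^2\phi+(nZ+c^2\phi)\nabla^2(Z+m\phi).
$$

Multiply by $e^{-\varepsilon|x|}$ and integrate by parts. This adds to the left side the form

$$
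n|\nabla Z|^2+(mn+c^2-w^2)\nabla\phi\cdot\nabla Z+mc^2|\nabla\phi|^2,
$$

and leaves on the right an integrand bounded by $C\varepsilon e^{-\varepsilon|x|}(|\phi|+|Z|)(|\nabla\phi|+|\nabla Z|)$.

The numbers $c,w,\sqrt{mn}$ are the sides of a nondegenerate triangle. Hence $|mn+c^2-w^2|<2c\sqrt{mn}$, and the form is positive definite. Moreover $Z=E-(Z+S/2)\phi$ and $Z$ is bounded, so $Z^2\le C(E^2+\phi^2)$. The finite integral

$$
I=\int e^{-\varepsilon|x|}\bigl(\phi^2+Z^2+|\nabla\phi|^2+|\nabla Z|^2\bigr)
$$

therefore satisfies $I\le C\varepsilon I$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $\phi\equiv Z\equiv0$. ∎

## Appendix B. Construction and stability of the patterns

### B.1 The domains

Write $\langle\cdot\rangle$ for the mean over the domain.

**Lemma B.** *Fix $\kappa>0$ and $\theta\in(0,1)$, and put $\mu=\kappa\theta(1-\theta)$. There are simply connected planar domains $\Omega_\ell$ with analytic boundary, and continuous surjections $\tau=\tau_\ell:\overline\Omega_\ell\to[0,1]$, with the following properties as $\ell\to\infty$.*

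1. *$\langle\tau\rangle\to\theta$ and $\langle\tau(1-\tau)\rangle\to0$.*
2. *For continuous $f$ with $\langle f\rangle=0$, the Neumann problem $-\nabla^2\psi=f$ has a solution*
$$
\mathcal G_\ell f=\mu^{-1}\langle\tau f\rangle\,\tau+\mathcal E_\ell f,
$$
*where $\mathcal E_\ell$ is linear and its operator norm for the supremum norm tends to zero.*
3. *$\kappa_1(\Omega_\ell)\to\kappa$ and $\kappa_2(\Omega_\ell)\to\infty$.*

*Proof.* On the strip $\Pi=\{z=x+iy:|y|<\pi/2\}$ define

$$
\Phi(z)=\frac1{\sqrt{2\mu\ell}}\left(\sqrt{1-\theta}\,\tanh\frac{z+\ell}2+\sqrt\theta\,\tanh\frac{z-\ell}2\right),\qquad \Omega_\ell=\Phi(\Pi).
$$

The function $h=(e^z+e^{-\ell})/(e^z+e^{\ell})$ maps $\Pi$ conformally onto the disc with diameter $(e^{-2\ell},1)$. In this variable $\Phi=c_0+c_1h-c_2/h$, with $c_1,c_2>0$. Two distinct points have the same image only if $h_1h_2=-c_2/c_1$, which is impossible in the half-plane $\operatorname{Re}h>0$. So $\Phi$ is univalent near the closed disc, and $\Omega_\ell$ has the stated regularity. We identify functions on $\Omega_\ell$ with their pullbacks to $\Pi$.

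The map $\tanh(z/2)$ takes $\Pi$ onto the unit disc, and its derivative has modulus at most $1/\cosh x$. The area density $\omega=|\Phi'|^2$ therefore satisfies

$$
\omega\le\frac C\ell\,e^{-2||x|-\ell|},\qquad
|\Omega_\ell|=\frac{\pi+o(1)}{2\mu\ell},\qquad
\langle\mathbf 1_{x>0}\rangle\to\theta. \tag{B.1}
$$

Set

$$
\tau=\frac12+\frac{|x+\ell|-|x-\ell|}{4\ell}.
$$

This function is constant near each end of the strip, so it is continuous on $\overline\Omega_\ell$. Since $|\tau-\mathbf 1_{x>0}|\le||x|-\ell|/(2\ell)$, we have $\langle|\tau-\mathbf 1_{x>0}|\rangle=O(1/\ell)$. This proves (1).

The Neumann Green function of the strip is

$$
G(z,z')=-\frac{|x-x'|}{2\pi}+\sum_{j\ge1}\frac{e^{-j|x-x'|}}{\pi j}\cos j\bigl(y+\tfrac\pi2\bigr)\cos j\bigl(y'+\tfrac\pi2\bigr).
$$

Let $\psi(z)=\int_\Pi G(z,\cdot)f\omega$. The series has $L^1$ norm at most $\sum_j2/j^2$ in $z'$, so it contributes $O(\|f\|_\infty/\ell)$ to $\psi$. In the first term, replace $x'$ by $\pm\ell$ on the half-strips $\pm x'>0$. By (B.1) the error is again $O(\|f\|_\infty/\ell)$, uniformly in $z$. Since $\int_\Pi f\omega=0$, we obtain

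$$
\psi=\frac{2\ell|\Omega_\ell|}{\pi}\,\langle\mathbf 1_{x>0}f\rangle\Bigl(\tau-\frac12\Bigr)+O(\|f\|_\infty/\ell).
$$

In particular $\psi$ is bounded. A solution of the Neumann problem on $\Omega_\ell$ differs from $\psi$ by a bounded harmonic function on $\Pi$ with zero normal derivative. By reflection and Liouville's theorem, that function is constant. Adding a suitable constant to $\psi$, and using (B.1) and $\langle|\tau-\mathbf 1_{x>0}|\rangle\to0$, we get (2).

On mean-zero functions in $L^2$, consider the difference between $(-\nabla^2)^{-1}$ and the rank-one operator $f\mapsto\mu^{-1}\langle\tau f\rangle(\tau-\langle\tau\rangle)$. It is compact and self-adjoint, and its range consists of continuous functions. By (2), its eigenvalues have modulus at most $2\|\mathcal E_\ell\|$, so its $L^2$ norm tends to zero. By (1), the nonzero eigenvalue of the rank-one operator tends to $\theta(1-\theta)/\mu=1/\kappa$. The min–max principle gives (3). ∎

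### B.2 Reduction to two reactors

For $\mathbf p,\mathbf q\in\mathbb R^2$ define

$$
\mathcal V_\theta(\mathbf p,\mathbf q)=\bigl(F(\mathbf p)+\kappa\theta D(\mathbf q-\mathbf p),\ \ F(\mathbf q)+\kappa(1-\theta)D(\mathbf p-\mathbf q)\bigr).
$$

**Lemma C.** *Let $0<\theta<1$. Suppose that $\mathcal V_\theta$ has a nondegenerate zero $(\mathbf p_0,\mathbf q_0)$ with positive components and $\mathbf p_0\ne\mathbf q_0$. Then $\Omega_\ell$ carries a pattern for all large $\ell$. If every eigenvalue of $\mathcal V_\theta'(\mathbf p_0,\mathbf q_0)$ has negative real part, the pattern is exponentially asymptotically stable for large $\ell$.*

*Proof. Existence.* Take $(\mathbf p,\mathbf q)$ in a closed ball about $(\mathbf p_0,\mathbf q_0)$, and write $\mathbf u=(1-\tau)\mathbf p+\tau\mathbf q+\mathbf r$. For large $\ell$, the map

$$
\mathbf r\mapsto\mathcal E_\ell D^{-1}\bigl(F(\mathbf u)-\langle F(\mathbf u)\rangle\bigr)
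$$

is a contraction of the unit ball of $C(\overline\Omega_\ell)^2$. Its fixed point depends continuously on $(\mathbf p,\mathbf q)$ and tends to zero uniformly. Suppose in addition that

$$
\langle F(\mathbf u)\rangle=0,\qquad \langle\tau F(\mathbf u)\rangle-\mu D(\mathbf q-\mathbf p)=0. \tag{B.2}
$$

Then $\mathbf u=\mathbf p+\mathcal G_\ell D^{-1}F(\mathbf u)$, so $\mathbf u$ is a steady state.

By Lemma B(1), the distribution of $\tau$ concentrates at $0$ and $1$ with weights $1-\theta$ and $\theta$. The left sides of (B.2) therefore converge, uniformly on the ball, to

$$
(1-\theta)F(\mathbf p)+\theta F(\mathbf q),\qquad \theta F(\mathbf q)-\mu D(\mathbf q-\mathbf p).
$$

In terms of the two components of $\mathcal V_\theta$, these are $(1-\theta)\mathcal V^{(1)}+\theta\mathcal V^{(2)}$ and $\theta\mathcal V^{(2)}$. The limiting map thus has nonzero Brouwer degree on every small ball about $(\mathbf p_0,\mathbf q_0)$. Hence (B.2) has solutions converging to that point.

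The resulting steady states $\mathbf u_\ell$ equal $(1-\tau)\mathbf p_0+\tau\mathbf q_0+o(1)$ uniformly. They are positive and nonconstant for large $\ell$.

*Stability.* The matrix $D$ has positive trace and determinant. By homogeneity and compactness,

$$
\|(\lambda+tD)^{-1}\|\le\frac{C}{|\lambda|+t}\qquad(\operatorname{Re}\lambda\ge0,\ t\ge0,\ |\lambda|+t>0). \tag{B.3}
$$

Expansion in Neumann eigenfunctions shows that $D\nabla^2$ generates an analytic semigroup on $L^2$ and has compact resolvent. In two dimensions $F$ is smooth from $H^1$ to $L^2$. By the principle of linearized stability [15, Theorem 5.1.1], it suffices to exclude eigenvalues with nonnegative real part.

Suppose that, along a sequence $\ell\to\infty$,

$$
\lambda_\ell\boldsymbol\psi_\ell=D\nabla^2\boldsymbol\psi_\ell+F'(\mathbf u_\ell)\boldsymbol\psi_\ell,\qquad
\operatorname{Re}\lambda_\ell\ge0,\qquad\|\boldsymbol\psi_\ell\|_\infty=1.
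$$

Applying (B.3) mode by mode in $L^2$ gives $|\lambda_\ell|\le C\|F'(\mathbf u_\ell)\|_\infty$. So the functions $\mathbf f_\ell=(F'(\mathbf u_\ell)-\lambda_\ell)\boldsymbol\psi_\ell$ are uniformly bounded, and they have mean zero. By Lemma B(2) there are constant vectors $\mathbf y_\ell,\mathbf z_\ell$ with

$$
\boldsymbol\psi_\ell=(1-\tau)\mathbf y_\ell+\tau\mathbf z_\ell+o(1),\qquad
\mu D(\mathbf z_\ell-\mathbf y_\ell)=\langle\tau\mathbf f_\ell\rangle.
$$

Since $\tau$ takes the values $0$ and $1$, the pair $(\mathbf y_\ell,\mathbf z_\ell)$ is bounded and stays away from zero. Along a subsequence we obtain limits $\lambda$ and $(\mathbf y,\mathbf z)\ne0$ such that

$$
(1-\theta)(F'(\mathbf p_0)-\lambda)\mathbf y+\theta(F'(\mathbf q_0)-\lambda)\mathbf z=0,\qquad
\theta(F'(\mathbf q_0)-\lambda)\mathbf z=\mu D(\mathbf z-\mathbf y).
$$

These equations say that $\lambda$ is an eigenvalue of $\mathcal V_\theta'(\mathbf p_0,\mathbf q_0)$. As $\operatorname{Re}\lambda\ge0$, this is a contradiction. ∎

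### B.3 Proof of Theorem 5

At $\theta=0$, the zeros of $\mathcal V_0$ are the pairs $(P_0,\mathbf q)$ with

$$
K(\mathbf q):=F(\mathbf q)-\kappa D(\mathbf q-P_0)=0.
$$

The derivative $\mathcal V_0'$ is block triangular, with diagonal blocks $J$ and $K'(\mathbf q)$. Express $\mathbf q=(u,v)$ through $U,\phi,Z$. The computation that gave (2.6) and (2.7) now gives

$$
K_1+K_2=-\frac{\kappa}{s^2}(Z+M\phi),\qquad dK_1-d_vK_2=U^2Z+SU\phi-N\phi.
$$

Hence $K=0$ exactly when $Z=-M\phi$ and

$$
\Gamma(U):=(U-1)(MU^2-SU+N)=0.
$$

The row operation above has determinant $-(d+d_v)$, and $\partial(\phi,Z)/\partial(u,v)=s(d+d_v)$. At a zero of $K$ we therefore have

$$
\det K'(\mathbf q)=\frac\kappa s\,\Gamma'(U).
$$

By hypothesis, the quadratic factor has two roots $0<U_-<U_+$. Choose $U=U_+$ if $U_+>1$, and otherwise choose $U=U_-<1$. Since $\Gamma'(U_\pm)=\pm M(U_\pm-1)(U_+-U_-)$, this choice gives

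$$
\mathbf q\ne P_0,\qquad\det K'(\mathbf q)>0.
$$

Both components of $\mathbf q$ are positive, because $u=sU$ and

$$
s^2(d+d_v)v=S-M(U-1)=M+\frac NU>0. \tag{B.4}
$$

As $\det J\neq0$, the implicit function theorem continues this nondegenerate zero to small $\theta>0$. Fix such a $\theta$ and apply Lemmas B and C. ∎

### B.4 Proof of Theorem 6

Under (3.1) we have $m,S>0$. The band $\mathcal B$ is nonempty, by the proof of Theorem 2 in Appendix C. The polynomial $\kappa(4MN-S^2)$ is quadratic with positive leading coefficient, so its larger root $\kappa_+$ is positive and simple.

At $\kappa=\kappa_+$ we have $M,N>0$. The quadratic factor of $\Gamma$ has a double root $U$, for which $2MU=S$ and $MU^2=N$. Moreover $(MN)'(\kappa_+)>0$, that is, $s\delta^2M>s^3N/\kappa^2$. With $u=sU$ this reads

$$
u^2<\delta^2\kappa^2. \tag{B.5}
$$

By (B.4),

$$
2(d+d_v)uv=\frac{2MU+2N}{s}=\frac{S+N+MU^2}{s}=d+\delta^2\kappa+u^2\Bigl(1+d_u+\frac1\kappa\Bigr).
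$$

Since $\operatorname{tr}K'=-1+2uv-u^2-\kappa(1+d)$, it follows that

$$
(d+d_v)\operatorname{tr}K'=-d_v-u^2(d+d_v-1-d_u)+\delta^2\kappa+\frac{u^2}\kappa-\kappa(1+d)(d+d_v).
$$

By (3.1) and (B.5), the right side is strictly less than $\kappa[2\delta^2-(1+d)(d+d_v)]$. This is nonpositive, because

$$
(1+d)(d+d_v)=(d+d_v)+d(d+d_v)\ge2d\ge2\delta^2.
$$

Now take $\kappa$ slightly below $\kappa_+$, and choose the root as in B.3. Then $\det K'>0$, and by continuity $\operatorname{tr}K'<0$. The matrix $J$ is also stable, since $b-a<s^3$. So all eigenvalues of $\mathcal V_\theta'$ have negative real part at $\theta=0$, and hence for small $\theta>0$. Lemma C gives the stable pattern. The last assertion of the theorem follows from (2.2) and Corollary 3(3). ∎

## Appendix C. The threshold

**Proof of Theorem 2.** If $S\le0$, Lemma A shows both that (2.9) fails and that there is no pattern. Let $S>0$.

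If $m,n\ge0$, then $M,N>0$ and

$$
\inf_{\kappa>0}MN=\inf_{\kappa>0}\Bigl(mn+w^2+ms\delta^2\kappa+\frac{ns^3}\kappa\Bigr)=(w+\sqrt{mn})^2.
$$

So $\mathcal B$ is nonempty exactly when $S>2w+2\sqrt{mn}$. Theorems 1 and 5 give the two implications.

Suppose next that $\min(m,n)<0$. We use the identity

$$
w^2-mn=s^3(d+d_v)(b-ad_u). \tag{C.1}
$$

The interval $\{\kappa>0:M>0,\ N>0\}$ is nonempty. This is clear if only one of $m,n$ is negative. If both are negative, it is equivalent to $mn<w^2$, which follows from (C.1) because $d_u<-1$.

The interval has an endpoint in $(0,\infty)$, at which $MN=0$. Points of the interval near that endpoint belong to $\mathcal B$, and Theorem 5 applies. ∎

**Proof of Corollary 3.** From (C.1) and $d+d_v=\delta^2+d_v(1+d_u)$ we get

$$
(S-2w)^2-4mn=(d+d_v)\Bigl[(b\delta-2s^2)^2-(1+d_u)(4as^3-b^2d_v)\Bigr], \tag{C.2}
$$
$$
S-2w=\delta(b\delta-2s^2)+bd_v(1+d_u). \tag{C.3}
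$$

(1) If $d>d_*$, then $b\delta-2s^2>R$. Both (C.2) and (C.3) are positive, so (2.9) holds.

(2) If $|b\delta-2s^2|\le R$, then $(S-2w)^2\le4mn$. Since $m>0$, this forces $n\ge0$, and (2.9) fails. If $d_v=0$, then $2\sqrt{mn}=R\delta$, and (2.9) is equivalent to $b\delta>2s^2+R$.

(3) Condition (2.3) implies (2.9) and holds for every $d>d_c$. Hence $d_*\le d_c$. Equality means that (2.9) fails at $d_c$. There $S-2w=m+n$, so this happens exactly when $m=n$. Finally, (2.3) fails at both $d_*$ and $d_c$. The right side of (2.5) is strictly convex in $\delta$, so it is negative between these values.

For the last assertion, $d_u<-1$ gives $m<0$. It remains to treat $d_v>4as^3/b^2$ with $m,n\ge0$. From $n\ge0$ we get $d+d_v\ge sd_v/a>4s^4/b^2$, and therefore

$$
S^2>4s^4(d+d_v)\ge4w^2.
$$

If $m=0$, this is (2.9). If $m>0$, then (C.2) is positive as well, and (2.9) follows. ∎

## Appendix D. The Landau coefficients

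**Proof of Proposition 7.** Regard $M$, $N$ and $T=M+N-S$ as functions of $-\nabla^2$ acting on mean-zero functions. Equations (2.6) and (2.7) are equivalent to

$$
\langle\phi\rangle=0,\qquad Z=c-M\phi,\qquad T\phi-c=S\phi^2+2\phi Z+\phi^2Z, \tag{D.1}
$$

with unknowns $\phi\in H^2$, subject to the boundary conditions, and $c\in\mathbb R$. At $d=d_c$,

$$
M(t\kappa_c)=m+\frac wt,\qquad T(t\kappa_c)=\frac{w(t-1)^2}{t},\qquad
\partial_dT(\kappa_c)=a-b+\frac{s^2}{\delta}=-\nu.
$$

The linearization of (D.1) has kernel spanned by $(e,0)$ and range $e^\perp\subset L^2$. Transversality holds because $\nu\ne0$. The Crandall–Rabinowitz theorem [16] gives a smooth branch

$$
\phi=Ae+A^2\phi^{(2)}+\cdots,\qquad d=d_c+d^{(1)}A+d^{(2)}A^2+\cdots,\qquad\phi^{(2)}\perp e.
$$

Put $M_c=m+w$ and $\eta=S-2M_c=n-m$. At second order,

$$
T\phi^{(2)}-c^{(2)}-\nu d^{(1)}e=\eta e^2,\qquad\text{so}\qquad
\nu d^{(1)}\langle e^2\rangle=-\eta\langle e^3\rangle. \tag{D.2}
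$$

For rolls and rhombi $\langle e^3\rangle=0$, and so $d^{(1)}=0$. Let $\mathcal P_t$ be the projection onto the eigenspace of $t\kappa_c$. For every $t\neq1$, including $t=0$,

$$
\mathcal P_t\phi^{(2)}=\frac{\eta t}{w(t-1)^2}\mathcal P_te^2,\qquad
\mathcal P_t\bigl(Z^{(2)}+M_c\phi^{(2)}\bigr)=\frac{\eta}{t-1}\mathcal P_te^2.
$$

The third-order term on the right of (D.1) is

$$
2e\bigl[\eta\phi^{(2)}+Z^{(2)}+M_c\phi^{(2)}\bigr]-M_ce^3.
$$

Projecting onto $e$ gives

$$
\nu d^{(2)}\langle e^2\rangle=\sum_tH(t)\bigl\langle(\mathcal P_te^2)^2\bigr\rangle,\qquad
H(t)=M_c-\frac{2\eta}{t-1}-\frac{2\eta^2t}{w(t-1)^2}.
$$

If $t_++t_-=4$ and $\xi^{-1}=(t_+-1)(t_--1)$, then

$$
\sum_\pm\frac1{t_\pm-1}=2\xi,\qquad\sum_\pm\frac{t_\pm}{(t_\pm-1)^2}=4\xi^2.
$$

Consequently $H(0)+H(t_+)+H(t_-)=Q(\xi)$. In particular $2H(0)+H(4)=Q(-1/3)$.

For rolls, $e^2=\frac12(1+\cos2k_cx)$, and so $4\nu d^{(2)}=2H(0)+H(4)$.

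For rhombi, $e^2=\frac14(1+\cos2\alpha x)(1+\cos2\beta y)$. Set $t_+=4\alpha^2/\kappa_c$ and $t_-=4\beta^2/\kappa_c$. Both differ from $1$, because $\kappa_c$ is simple. Then

$$
16\nu d^{(2)}=4H(0)+2H(t_+)+2H(t_-)+H(4)=Q(-\tfrac13)+2Q(\xi).
$$

For hexagons, apply the same argument to functions that are periodic on the hexagonal lattice of $e$ and invariant under its dihedral group. These satisfy Neumann conditions on the stated rectangle, and the kernel in this class is spanned by $e$. Since $\langle e^2\rangle=\langle e^3\rangle=3/2$, equation (D.2) gives $\nu d^{(1)}=m-n$. ∎

## Conclusions

Condition (2.9) characterizes the parameters for which (1.1) has a stationary pattern on some domain. Formula (2.10) gives the exact depth to which patterns extend below the Turing value. Under (3.1), bistability occurs throughout this range.

The proofs of Theorems 1 and 5 use only the structure of (2.6) and (2.7). They apply equally to the stationary Brusselator

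$$
d_1\nabla^2u+A-(B+1)u+u^2v=0,\qquad d_2\nabla^2v+Bu-u^2v=0,
$$

with $U=u/A$, $Z=Av-B$, $S=B$, $M=(A^2/d_2)(d_1+1/\kappa)$ and $N=1+d_1\kappa$. That system has a pattern on some domain exactly when $B>4A\sqrt{d_1/d_2}$.

The threshold is sharp over the class of all domains. On a prescribed interval or rectangle, Theorem 1 bounds the position of a fold but does not in general locate it. The nonexistence results concern steady states only. Whether every time-dependent solution converges to a kinetically stable $P_0$ when (2.9) fails is not settled here.
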